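\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DP}{\mathcal{DP}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\h}{\mathrm{h}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{On arbitrary restrictions of Weyl arrangements}
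\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a Weyl arrangement and $X$ an intersection of its hyperplanes. The restriction $\A^X$ is known to be free. Its exponents and a basis for its module of derivations were described uniformly by Orlik, Solomon and Terao for $X$ of type $A_1$, and by Abe, Terao and Tran for $X$ of type $A_1^2$. We give such a description for every $X$. We attach to $X$ an ideal in a root poset, among whose maximal elements are the simple roots of $X$. The exponents of $\A^X$ are obtained from the dual partition of the height distribution of this ideal by deleting the heights of those roots, and a basis is given by an explicit recursion in the Chevalley structure constants. As applications, we obtain a closed formula for the $A_1^k$ restrictions and a classification-free proof that all restrictions and all ideal subarrangements of $\A$ are inductively free.
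\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Phi$ be an irreducible crystallographic root system spanning a Euclidean space $V$ of dimension $\ell$. We regard a root $\gamma$ as the linear form $\gamma(x)=(\gamma,x)$, with kernel $H_\gamma$. The Weyl arrangement is $\A=\{H_\gamma\mid\gamma\in\Phi\}$. We write $L(\A)$ for its set of flats and $\A^X$ for its restriction to a flat $X$. Let $m_1\le\cdots\le m_\ell$ be the exponents and $\h$ the Coxeter number of $\Phi$.

\begin{notation}\label{not:X}
For $X\in L(\A)$, put $\Phi_X:=\Phi\cap X^\perp$. The \emph{type} of $X$ is that of $\Phi_X$. Choose a base $\Delta_X$ of $\Phi_X$, and let $\rho_X$ be half the sum of the corresponding positive coroots of $\Phi_X$. Thus $\beta(\rho_X)=1$ for $\beta\in\Delta_X$, and $\gamma(\rho_X)\in\frac12\Z$ for $\gamma\in\Phi$.
\end{notation}

Orlik and Solomon \cite{OS83} computed the characteristic polynomials of all $\A^X$, and Orlik and Terao \cite{OT93} proved that all $\A^X$ are free. Both works proceed type by type. Uniform proofs of freeness, based on the geometry of reductive groups, are due to Broer \cite{Br98} and Douglass \cite{D99}. The exponents of $\A^X$ have also been identified with the degrees in which the reflection representation occurs in the cohomology of a Springer fiber \cite{LS90,Sp91}, and with those in which the adjoint representation occurs in the functions on a cover of a Richardson orbit \cite{ST97}.

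We are concerned with reading the exponents off the roots, and with writing down a basis for the module of derivations $D(\A^X)$. This was done for $X$ of type $A_1$ by Orlik, Solomon and Terao \cite{OST86}. Abe, Terao and Tran \cite{ATT19} treated type $A_1^2$. There one deletes from $\exp(\A)$ either $\{\h/2,m_\ell\}$ or $\{m_{\ell-1},m_\ell\}$, according to whether or not the two roots are related in the sense of Kostant \cite{K55}. They left open type $A_1^k$, and pointed to higher codimension and irreducible types as the harder problem. M\"ucksch and R\"ohrle \cite{MR21} handled certain flats cut out by roots of one height; see also \cite{MRT23}. In all of these cases $\exp(\A^X)\subseteq\exp(\A)$, an inclusion that can fail already in type $A_2$.

In this paper we treat all flats at once. The idea is to let $X$ choose the positive system.

\begin{definition}\label{def:adapted}
A point $p=\rho_X+z$ is \emph{adapted to $X$} if $z\in X$ and $0<|\gamma(z)|<1/2$ for all $\gamma\in\Phi\setminus\Phi_X$. Such points exist, and no root vanishes at them. Given one, put
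$$
\Phi^+:=\{\gamma\in\Phi\mid\gamma(p)>0\},\qquad I_X:=\{\gamma\in\Phi\mid 0<\gamma(p)\le1\},
$$
and let $\hgt$ be the height function of the positive system $\Phi^+$.
\end{definition}

For an ideal $I$ of the root poset $\Phi^+$, let $t_m$ be the number of roots of height $m$ in $I$, and put $t_0:=\ell$. The \emph{dual partition} $\DP(I)$ is the multiset containing each $m\ge0$ exactly $t_m-t_{m+1}$ times. Our first result is the following.

\begin{theorem}\label{thm:exp}
Let $X\in L(\A)$ be arbitrary and let $p$ be adapted to $X$. Then $\A^X$ is free with
$$
\exp(\A^X)=\DP(I_X)\setminus\{\hgt(\beta)\mid\beta\in\Delta_X\}
$$
as multisets. Equivalently, the multiplicity of $m\ge1$ in $\exp(\A^X)$ is
$$
\#\{\gamma\in\Phi^+\mid\hgt(\gamma)=m,\ \gamma(p)<1\}-\#\{\gamma\in\Phi^+\mid\hgt(\gamma)=m+1,\ \gamma(p)\le1\}.
$$
\end{theorem}

For $X=V$ this is the formula of Shapiro, Steinberg and Kostant \cite{K59}.

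To describe a basis, let $\bb=V\oplus\bigoplus_{\gamma\in\Phi^+}\R e_\gamma$ be the Borel subalgebra of the split real Lie algebra of $\Phi$, with Chevalley root vectors $e_\gamma$. Grade it by height, so that $\bb_0=V$. Let $e$ be the sum of the $e_\alpha$ over the simple roots $\alpha$. The maps $\ad e:\bb_{m-1}\to\bb_m$ ($m\ge1$) are onto. Choose linear right inverses, all denoted by $R$. For $v\in\bb_m$ define a polynomial vector field on $V$, homogeneous of degree $m$, by
\begin{equation}\label{eq:psi}
\psi_v(x):=(R\circ\ad x)^m\,v\in V.
\end{equation}

\begin{theorem}\label{thm:basis}
Let $X\in L(\A)$ be arbitrary and let $p$ be adapted to $X$. The graded vector space
$$
U_X:=\bigl\{v\in\spn(e_\gamma\mid 0<\gamma(p)<1)\ \big|\ [e,v]\in\spn(e_\gamma\mid\gamma(p)>1)\bigr\}
$$
has dimension $d=\dim X$. For any homogeneous basis $v_1,\ldots,v_d$ of $U_X$, the fields $\psi_{v_1},\ldots,\psi_{v_d}$ are tangent to $X$, and their restrictions form a basis for $D(\A^X)$.
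\end{theorem}

When $X$ is of type $A_1^k$, the formula can be evaluated in closed form. Suppose that $\Phi$ is simply-laced. Call $C\subseteq\Delta_X$ \emph{even} if every root outside $\Phi_X$ is non-orthogonal to an even number of members of $C$. The even subsets form an $\mathbb F_2$-vector space under symmetric difference, and we denote its dimension by $\varepsilon(X)$. A pair is even exactly when its roots are related in Kostant's sense.

\begin{theorem}\label{thm:A1k}
Let $X\in L(\A)$ be of type $A_1^k$, and let $\varphi_1,\ldots,\varphi_\ell$ be any homogeneous basis for $D(\A)$ with $\deg\varphi_i=m_i$.
\begin{enumerate}[(i)]
\item Some $\ell-k$ of the $\varphi_i$ restrict to a basis for $D(\A^X)$.
\item If $\Phi$ is simply-laced, then $\exp(\A^X)$ is obtained from $\exp(\A)$ by deleting the $k-\varepsilon(X)$ largest exponents and then $\varepsilon(X)$ copies of $\h/2$. If $\varepsilon(X)=0$, then $\varphi_1,\ldots,\varphi_{\ell-k}$ restrict to a basis.
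\end{enumerate}
\end{theorem}

The case $k=2$ of (ii) is the dichotomy of \cite{ATT19}. For the other root systems see Remark~\ref{rem:nsl}. Finally, moving $p$ away from $\rho_X$ removes the hyperplanes of $\A^X$ one at a time, and this gives a stronger form of freeness.

\begin{theorem}\label{thm:IF}
Let $X\in L(\A)$ and $q\in\rho_X+X$. Assume that $\gamma(q)\notin\{0,\pm1\}$ for all $\gamma\in\Phi\setminus\Phi_X$. Then
$$
\A^X(q):=\{H_\gamma\cap X\mid\gamma\in\Phi\setminus\Phi_X,\ |\gamma(q)|<1\}
$$
is inductively free. In particular, every restriction and every ideal subarrangement of $\A$ is inductively free.
\end{theorem}

The two special cases in the last sentence were proved in \cite{BC12} and \cite{CRS19}, using the classification and computer calculations. The freeness of $\A^X$ and the numerical values of its exponents are likewise known. What is new, to our knowledge, is the formula and the basis for arbitrary $X$, the family in Theorem~\ref{thm:IF}, and the fact that the four theorems are proved without any classification.

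Our method needs a crystallographic root system, and it says nothing about complex reflection groups. For finite Coxeter groups little is lost. The only proper restrictions of dimension at least $3$ in the non-crystallographic irreducible types are the hyperplane restrictions of $H_4$, which are covered by \cite{OST86}.

The paper is arranged as follows. In \S\ref{sec:pre} we collect what we need on free arrangements and root systems. In \S\ref{sec:ideal} we restrict an ideal arrangement to an intersection of hyperplanes of maximal roots (Theorem~\ref{thm:ideal}). In \S\ref{sec:main} we show that every $\A^X$ arises in this way (Proposition~\ref{prop:key}), which proves Theorems~\ref{thm:exp} and \ref{thm:basis}. Theorems~\ref{thm:A1k} and \ref{thm:IF} are proved in \S\ref{sec:A1k} and \S\ref{sec:IF}.

\section{Preliminaries}\label{sec:pre}

\subsection{Free arrangements}
We follow \cite{OT92}. Let $\B$ be a central arrangement in a real vector space $E$ of dimension $n$, with defining polynomial $Q(\B)$. We identify derivations with polynomial vector fields $\theta:E\to E$. Then $D(\B)$ consists of the $\theta$ with $\theta(H)\subseteq H$ for all $H\in\B$. The arrangement is \emph{free} if $D(\B)$ is a free module over the polynomial ring, and then $\exp(\B)$ is the multiset of degrees of a homogeneous basis.

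For a flat $Y$, the restriction $\B^Y$ consists of the $H\cap Y$ with $H\in\B$ and $Y\not\subseteq H$. Each $\theta\in D(\B)$ maps $Y$ to itself, and $\theta^Y:=\theta|_Y$ lies in $D(\B^Y)$. Restriction is transitive, both for arrangements and for derivations.

\begin{theorem}[Saito's criterion, {\cite[Theorems 4.19 and 4.23]{OT92}}]\label{thm:saito}
For homogeneous $\theta_1,\ldots,\theta_n\in D(\B)$, the following are equivalent:
\begin{enumerate}[(i)]
\item they form a basis for $D(\B)$;
\item their determinant is a non-zero constant multiple of $Q(\B)$;
\item they are linearly independent at some point, and their degrees add up to $|\B|$.
\end{enumerate}
\end{theorem}

For $H\in\B$, write $\B':=\B\setminus\{H\}$ and $\B'':=\B^H$.

\begin{theorem}[{\cite[Theorem 4.51]{OT92}}]\label{thm:AD}
If $\B$ and $\B'$ are free with exponents $\{d_1,\ldots,d_n\}$ and $\{d_1,\ldots,d_{n-1},d_n-1\}$, then $\B''$ is free with exponents $\{d_1,\ldots,d_{n-1}\}$.
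\end{theorem}

The \emph{inductively free} arrangements form the smallest class that contains the empty arrangements, and that contains $\B$ whenever it contains $\B'$ and $\B''$ and $\exp(\B'')\subseteq\exp(\B')$. The next lemma is standard.

\begin{lemma}\label{lem:vanish}
Let $\theta_1,\ldots,\theta_n$ be a homogeneous basis for $D(\B)$, and let $H\in\B$. If $\theta_n^H=0$, then $\theta_1^H,\ldots,\theta_{n-1}^H$ is a basis for $D(\B^H)$.
\end{lemma}
\begin{proof}
Write $\theta_n=\alpha\eta$, where $H=\ker\alpha$ and $\eta$ is a polynomial vector field. Then $\eta\in D(\B')$, and $\theta_1,\ldots,\theta_{n-1},\eta$ is a basis for $D(\B')$ by Theorem~\ref{thm:saito}. Theorem~\ref{thm:AD} gives $|\B''|=\sum_{i<n}\deg\theta_i$. At a point of $H$ lying on no member of $\B'$, the determinant of this basis is non-zero, so $\theta_1,\ldots,\theta_{n-1}$ are independent there. Now apply Theorem~\ref{thm:saito} to $\B''$.
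\end{proof}

\subsection{Root systems and ideals}
We use the following facts from \cite[Chapter V, \S3.5 and Chapter VI, \S1]{B68}.
\begin{enumerate}[(R1)]
\item If $\gamma\ne\delta$ are roots with $(\gamma,\delta)>0$, then $\gamma-\delta$ is a root.
\item Distinct positive roots with pairwise non-positive inner products are linearly independent.
\item From any positive root one reaches the highest root by adding simple roots one at a time, staying inside $\Phi^+$.
\item If $(\gamma,\gamma)=2$ for all roots, then for each $\beta\in\Phi$ there are exactly $2\h-4$ roots $\gamma$ with $(\gamma,\beta)=1$.
\end{enumerate}

The root poset is $\Phi^+$, where $\delta\preceq\gamma$ means that $\gamma-\delta$ is a non-negative combination of simple roots. An \emph{ideal} is a downward closed subset $I$, and its \emph{ideal arrangement} is $\A(I):=\{H_\gamma\mid\gamma\in I\}$.

Let $q\in V$ be a point at which no root vanishes, and take the positive system $\{\gamma\mid\gamma(q)>0\}$. The function $\gamma\mapsto\gamma(q)$ is strictly increasing on the root poset. Hence
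\begin{equation}\label{eq:Iq}
I(q):=\{\gamma\in\Phi\mid0<\gamma(q)\le1\}
\end{equation}
is an ideal, and \emph{every root with $\gamma(q)=1$ is a maximal element of $I(q)$}. By a theorem of Shi \cite{Sh97}, every ideal equals $I(q)$ for some dominant $q$ at which no root takes the value $0$ or $\pm1$. We use this theorem only for the last assertion of Theorem~\ref{thm:IF}.

The element $e$ lies in an $\mathfrak{sl}_2$-triple whose semisimple element has $\bb_m$ as its $2m$-eigenspace for each $m\ge0$ \cite{K59}. Therefore $\ad e:\bb_{m-1}\to\bb_m$ is onto for $m\ge1$, as stated in the introduction.

\section{Restrict ideal arrangements to maximal roots}\label{sec:ideal}

In this section we fix any positive system and any ideal $I\subseteq\Phi^+$. Put
$$
\uu:=\spn(e_\gamma\mid\gamma\in\Phi^+\setminus I),\qquad
U(I):=\{v\in V\oplus\spn(e_\gamma\mid\gamma\in I)\mid[e,v]\in\uu\}.
$$
Then $\uu$ is a graded ideal of $\bb$, and $U(I)$ is identified with the kernel of $\ad e$ on $\overline{\bb}:=\bb/\uu$. Since $\ad e:\overline{\bb}_m\to\overline{\bb}_{m+1}$ is onto,
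\begin{equation}\label{eq:dim}
\dim U(I)_m=t_m-t_{m+1}.
\end{equation}
So $U(I)$ has dimension $\ell$, and the degrees of a homogeneous basis form $\DP(I)$.

\begin{proposition}\label{prop:idealbasis}
If $v_1,\ldots,v_\ell$ is a homogeneous basis of $U(I)$, then $\psi_{v_1},\ldots,\psi_{v_\ell}$ is a basis for $D(\A(I))$.
\end{proposition}
\begin{proof}
For $x\in V$, let $C(x)$ be the centralizer of $x+e$ in $\overline{\bb}$.

\emph{Step 1: a basis of $C(x)$.} For $v\in U(I)_m$ put
$$
y_v(x):=\sum_{j=0}^m(-R\circ\ad x)^jv.
$$
Since $\ad e\circ R$ is the identity and $[x,V]=0$, the bracket $[x+e,y_v(x)]$ telescopes to $[e,v]\in\uu$. So the class of $y_v(x)$ lies in $C(x)$. Its top component is $v$, and its component in $V$ is $(-1)^m\psi_v(x)$.

Conversely, the top component of any non-zero element of $C(x)$ is killed by $\ad e$. It can therefore be cancelled by subtracting some $y_v(x)$. It follows that the classes of the $y_{v_i}(x)$ form a basis of $C(x)$. In particular, $\dim C(x)=\ell$ for every $x$.

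\emph{Step 2: independence.} Suppose that no root vanishes at $x$. The lowest component of a non-zero element of $C(x)$ is killed by $\ad x$, so it has degree $0$. Hence the projection $C(x)\to V$ is injective, and the vectors $\psi_{v_i}(x)$ are independent.

\emph{Step 3: tangency.} Let $\gamma\in I$, and let $x\in H_\gamma$ lie on no other hyperplane of $\A$. For $\delta\in\Phi^+$ and $u\in\bigoplus_{m\ge1}\bb_m$ we have
$$
\exp(s\ad e_\delta)(x+u)=x+u-s\,\delta(x)e_\delta+(\text{terms of height}>\hgt(\delta)).
$$
Starting from $x+e$, we can thus remove the $e_\delta$-components with $\delta\ne\gamma$ in order of increasing height. This gives an automorphism $g$ of $\bb$ with $g(x+e)=x+ce_\gamma$ for some $c\in\R$. It preserves $\uu$ and does not change components in $V$.

By Step 1, the centralizer of $x+ce_\gamma$ in $\overline{\bb}$ has dimension $\ell$. The centralizer of $x$ contains $V\oplus\R e_\gamma$, so $c\ne0$. If $y\in\overline{\bb}$ has component $y_0$ in $V$, then the $e_\gamma$-coefficient of $[x+ce_\gamma,y]$ is $-c\,\gamma(y_0)$. Taking $y=g(y_v(x))$, we get $\gamma(\psi_v(x))=0$. Such points $x$ are dense in $H_\gamma$, so $\psi_v\in D(\A(I))$.

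Finally, $\sum_i\deg\psi_{v_i}=\sum_m m(t_m-t_{m+1})=|I|$ by \eqref{eq:dim}. Theorem~\ref{thm:saito} finishes the proof.
\end{proof}

\begin{remark}\label{rem:recursion}
The fields $\psi_\gamma:=\psi_{e_\gamma}$ do not depend on $I$. Let $\{\partial_\alpha\}$ be the basis of $V$ dual to the simple roots, and write $Re_\gamma=\sum_\delta r_{\gamma\delta}e_\delta$ when $\hgt(\gamma)\ge2$. Then \eqref{eq:psi} is the recursion
\begin{equation}\label{eq:rec}
\psi_\alpha=-\alpha\,\partial_\alpha\quad(\alpha\text{ simple}),\qquad
\psi_\gamma=\gamma\sum_{\hgt(\delta)=\hgt(\gamma)-1}r_{\gamma\delta}\,\psi_\delta.
\end{equation}
If $M$ is the matrix of Chevalley constants representing $\ad e:\bb_{m-1}\to\bb_m$, one may take $R=M^t(MM^t)^{-1}$.

That $\A(I)$ is free with exponents $\DP(I)$ is the theorem of Abe, Barakat, Cuntz, Hoge and Terao \cite{ABCHT16}. Recursions of the shape \eqref{eq:rec} were constructed by Enokizono, Horiguchi, Nagaoka and Tsuchiya \cite{EHNT19} from the multiple addition theorem, with coefficients computed type by type. The study of the centralizers of $x+e$ goes back to Kostant \cite{K63}.
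\end{remark}

\begin{theorem}\label{thm:ideal}
Let $A$ be a set of maximal elements of $I$, and put $Y:=\bigcap_{\beta\in A}H_\beta$. Let $U(I,A)$ consist of the elements of $U(I)$ whose $e_\beta$-coefficient is zero for all $\beta\in A$. Then the fields $\psi_v^Y$, for $v$ in a homogeneous basis of $U(I,A)$, form a basis for $D(\A(I)^Y)$. In particular, $D(\A(I))\to D(\A(I)^Y)$ is onto, and
$$
\exp(\A(I)^Y)=\DP(I)\setminus\{\hgt(\beta)\mid\beta\in A\}.
$$
\end{theorem}
\begin{proof}
Write $A=\{\beta_1,\ldots,\beta_k\}$. These roots are pairwise incomparable, so they are linearly independent by (R1) and (R2). By maximality, $[e,e_{\beta_j}]\in\uu$. Hence
$$
U(I)=U(I,A)\oplus\R e_{\beta_1}\oplus\cdots\oplus\R e_{\beta_k}.
$$
By Proposition~\ref{prop:idealbasis}, the $\psi_v$ in the statement together with $\psi_{\beta_1},\ldots,\psi_{\beta_k}$ form a basis for $D(\A(I))$. By \eqref{eq:rec}, $\psi_{\beta_j}$ vanishes on $H_{\beta_j}$.

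Put $Y_0:=V$ and $Y_j:=Y_{j-1}\cap H_{\beta_j}$. Then $Y_j$ is a hyperplane of $\A(I)^{Y_{j-1}}$ on which $\psi_{\beta_j}$ vanishes. Apply Lemma~\ref{lem:vanish} for $j=1,\ldots,k$ in turn, discarding $\psi_{\beta_j}$ at the $j$th step.
\end{proof}

For roots of equal height, compare the restrictions of a multiple addition step in \cite{MR21}.

\section{Proof of Theorems \ref{thm:exp} and \ref{thm:basis}}\label{sec:main}

It remains to see that the roots outside $I_X$ contribute no further hyperplanes to $X$.

\begin{lemma}\label{lem:step}
Let $\gamma\in\Phi\setminus\Phi_X$.
\begin{enumerate}[(i)]
\item If $\gamma(\rho_X)>0$, then $\gamma-\beta\in\Phi$ for some $\beta\in\Delta_X$. If $\gamma(\rho_X)<0$, then $\gamma+\beta\in\Phi$ for some $\beta\in\Delta_X$.
\item There is a root $\gamma'$ with $\gamma'|_X=\gamma|_X$ and $|\gamma'(\rho_X)|\le1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
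The vector $\rho_X$ is a non-negative combination of $\Delta_X$. If $\gamma(\rho_X)>0$, then $(\gamma,\beta)>0$ for some $\beta\in\Delta_X$, and (R1) applies. For the other sign, use $-\gamma$. This proves (i).

A step as in (i) preserves $\gamma|_X$ and changes $\gamma(\rho_X)$ by $1$ in the direction of $0$. Since $\gamma(\rho_X)\in\frac12\Z$, repeated steps give (ii).
\end{proof}

\begin{proposition}\label{prop:key}
Let $p$ be adapted to $X$. Then $I_X$ is an ideal, $\Delta_X=\{\gamma\in\Phi\mid\gamma(p)=1\}$ consists of maximal elements of $I_X$, and
$$
\A^X=\A^X(p)=\A(I_X)^X.
$$
\end{proposition}
\begin{proof}
For $\gamma\in\Phi_X$, the number $\gamma(p)$ is the height of $\gamma$ with respect to $\Delta_X$. For $\gamma\notin\Phi_X$, we have $\gamma(p)\notin\frac12\Z$. So the roots with $\gamma(p)=1$ are those of $\Delta_X$. Since $I_X=I(p)$, the assertions about the ideal follow from \eqref{eq:Iq}, and $\A^X(p)=\A(I_X)^X$.

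Let $\gamma\in\Phi\setminus\Phi_X$, and take $\gamma'$ as in Lemma~\ref{lem:step}(ii). Then $H_{\gamma'}\cap X=H_\gamma\cap X$ and
$$
|\gamma'(p)|\le|\gamma'(\rho_X)|+|\gamma'(z)|<1.
$$
Hence $H_\gamma\cap X\in\A^X(p)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:exp} and \ref{thm:basis}]
Apply Theorem~\ref{thm:ideal} with $I=I_X$ and $A=\Delta_X$. Then $Y=X$, and $\A(I)^Y=\A^X$ by Proposition~\ref{prop:key}. This gives the first formula of Theorem~\ref{thm:exp}. The second follows because $I_X\setminus\Delta_X=\{\gamma\in\Phi^+\mid\gamma(p)<1\}$.

The hyperplanes of $\A^X$ meet only in $0$, so $0$ is not an exponent. Thus $U(I_X,\Delta_X)$ has no component of degree $0$. It therefore equals $U_X$, and Theorem~\ref{thm:basis} follows.
\end{proof}

\begin{remark}
Sommers \cite{So05} showed that every antichain of the root poset is conjugate to a set of simple roots, and he counted the antichains in each conjugacy class. The point of Proposition~\ref{prop:key} is to find an antichain in the class of $\Delta_X$, and an ideal having it among its maximal elements, for which no hyperplane of $\A^X$ is lost.
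\end{remark}

\begin{example}\label{ex:A2}
Let $\Phi=D_\ell$ with $\ell\ge4$, and let $\Delta_X=\{\epsilon_1-\epsilon_\ell,\ \epsilon_2+\epsilon_\ell\}$, which is of type $A_2$. Then $\rho_X=\epsilon_1+\epsilon_2$. For $1/4>z_3>\cdots>z_{\ell-1}>s>0$, the point
$$
p=(1+s,\ 1-s,\ z_3,\ldots,z_{\ell-1},\ s)
$$
is adapted to $X$ and gives the usual positive system. The positive roots outside $I_X$ are
$$
\epsilon_1+\epsilon_j\quad(2\le j\le\ell)\qquad\text{and}\qquad\epsilon_2+\epsilon_j\quad(3\le j<\ell).
$$
Their heights are $\ell-1,\ldots,2\ell-3$ and $\ell-1,\ldots,2\ell-5$. Hence
$$
\DP(I_X)=\{1,3,\ldots,2\ell-7\}\cup\{\ell-2,\ell-2,\ell-1\}.
$$
The roots of $\Delta_X$ have heights $\ell-1$ and $\ell-2$. Therefore
$$
\exp(\A^X)=\{1,3,\ldots,2\ell-7\}\cup\{\ell-2\},
$$
in agreement with \cite{OS83}. For even $\ell$, the number $\ell-2$ is not an exponent of $\A$. In that case no basis for $D(\A^X)$ can be obtained by restriction from $D(\A)$.
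\end{example}

\section{Proof of Theorem \ref{thm:A1k}}\label{sec:A1k}

We first show that adjoining a component of type $A_1$ to any flat deletes exactly one exponent.

\begin{proposition}\label{prop:A1}
Let $X\subset X'$ be flats with $\Phi_X=\Phi_{X'}\times\{\pm\beta\}$. Then $D(\A^{X'})\to D(\A^X)$ is onto, and $\exp(\A^{X'})=\exp(\A^X)\cup\{r\}$ for some $r$. If $\beta\in\Delta_X$ is long (every root counts as long in the simply-laced case), then $r=\hgt(\beta)$ for any point adapted to $X$.
\end{proposition}
\begin{proof}
Passing to the dual root system does not change $\A$, so we may assume that $\beta$ is long. Write $\Delta_X=\Delta_{X'}\cup\{\beta\}$, so that $\rho_X=\rho_{X'}+\beta^\vee/2$. We claim that $\A(I_X)^{X'}=\A^{X'}$.

The hyperplane $H_\beta\cap X'$ belongs to both sides. Any other member of $\A^{X'}$ is $H_\gamma\cap X'$ with $\gamma\notin\Phi_X$. By Lemma~\ref{lem:step}(ii) for $X'$, we may assume $|\gamma(\rho_{X'})|\le1/2$. Also $|\gamma(\beta^\vee/2)|\le1/2$, because $\beta$ is long. If $|\gamma(\rho_X)|>1/2$, then $\gamma(\rho_{X'})$ and $\gamma(\beta^\vee/2)$ are both $1/2$ or both $-1/2$. One further step of Lemma~\ref{lem:step}(i) for $X'$ then makes $\gamma(\rho_X)=0$. So we may assume $|\gamma(\rho_X)|\le1/2$. Then $\gamma$ or $-\gamma$ lies in $I_X$, which proves the claim.

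Now apply Theorem~\ref{thm:ideal} to $I_X$, once with $A=\Delta_{X'}$ and once with $A=\Delta_X$. This gives the statement on exponents. The surjection $D(\A(I_X))\to D(\A^X)$ factors through $D(\A^{X'})$, which gives the rest.
\end{proof}

For the next two lemmas, $\Phi$ is simply-laced with $(\gamma,\gamma)=2$, the flat $X$ is of type $A_1^k$ with $k\ge1$, and $\Delta_X=\{\beta_1,\ldots,\beta_k\}$. Let $p=\rho_X+z$ be adapted to $X$, and let $s_j$ be the reflection in $\beta_j$. Define the \emph{level} of a root by
$$
\lv(\gamma):=\sum_j(\gamma,\beta_j),\qquad\text{so that}\qquad\gamma(p)=\tfrac12\lv(\gamma)+\gamma(z).
$$
Positive roots have non-negative level, and roots of positive level are positive.

If $\gamma\notin\Phi_X$, then each $(\gamma,\beta_j)$ lies in $\{0,\pm1\}$. Since $\gamma\notin X^\perp$, we have $\frac12\sum_j(\gamma,\beta_j)^2<2$. So at most three of these numbers are non-zero, and all roots have level at most $3$. We also use the involution of $\Phi$ given by
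$$
\gamma^*:=-s_1\cdots s_k(\gamma)=\sum_j(\gamma,\beta_j)\beta_j-\gamma.
$$
It preserves each $(\gamma,\beta_j)$ and changes the sign of $\gamma(z)$.

\begin{lemma}\label{lem:even}
If $\beta_k$ belongs to an even subset, then $\hgt(\beta_k)=\h/2$.
\end{lemma}
\begin{proof}
Put $\Gamma:=\{\gamma\in\Phi\mid(\gamma,\beta_k)=1\}$. Then
$$
\hgt(\beta_k)=\frac12\sum_{\gamma\in\Phi^+}(\gamma,\beta_k)=1+\frac12\sum_{\gamma\in\Gamma}\sgn\gamma(p).
$$
The terms of level $0$ cancel in pairs $\{\gamma,\gamma^*\}$. So we may replace $\sgn\gamma(p)$ by $\sgn\lv(\gamma)$, with $\sgn0=0$.

The group generated by $s_1,\ldots,s_{k-1}$ acts on $\Gamma$. By hypothesis, each $\gamma\in\Gamma$ is non-orthogonal to at least one of $\beta_1,\ldots,\beta_{k-1}$, and hence to one or two of them. The levels along its orbit are then $2,0$ or $3,1,1,-1$. In both cases the average sign is $1/2$. By (R4), $\hgt(\beta_k)=1+(2\h-4)/4=\h/2$.
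\end{proof}

\begin{lemma}\label{lem:odd}
Suppose that $\Delta_X$ is not even and that all $\beta_j$ have the same height $r$. Then every exponent of $\A^X$ is smaller than $r$.
\end{lemma}
\begin{proof}
We first show that simple roots have level at most $1$. Since $\Delta_X$ is not even, some root has odd level. Applying suitable $s_j$, we get a root $\mu$ of level $1$. Choose $j$ with $(\mu,\beta_j)=1$. Then $\beta_j=\mu+(\beta_j-\mu)$ is a sum of two positive roots of level $1$. So the simple roots of level $1$ have total coefficient $2$ in $\beta_j$, and hence at least $2$ in the highest root. A simple root of level at least $2$ would give the highest root level at least $4$, which is impossible.

By Theorem~\ref{thm:exp}, it suffices to show that $\hgt(\gamma)<r$ for every $\gamma\in I_X\setminus\Delta_X$. Such a root has level $0$, $1$ or $2$.

If $\lv(\gamma)=1$, then $\gamma^*$ is positive and $\hgt(\gamma)+\hgt(\gamma^*)=r$. So $\hgt(\gamma)<r$.

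If $\lv(\gamma)=2$, choose $j$ with $(\gamma,\beta_j)=1$. Then $\beta_j-\gamma$ is a root, and it is positive because $\gamma(p)<1$. So $\hgt(\gamma)<r$.

If $\lv(\gamma)=0$, join $\gamma$ to the highest root as in (R3). The level rises by at most $1$ at each step and ends at $2$ or more. So $\gamma$ lies below a root of level $1$, and the first case applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A1k}]
(i) Applying Proposition~\ref{prop:A1} $k$ times shows that $D(\A)\to D(\A^X)$ is onto. A homogeneous generating set of a graded free module contains a basis.

(ii) We use induction on $k$, the case $k=0$ being trivial. Let $X_j:=\bigcap_{i\ne j}H_{\beta_i}$, which is of type $A_1^{k-1}$. By Proposition~\ref{prop:A1},
\begin{equation}\label{eq:ind}
\exp(\A^{X_j})=\exp(\A^X)\cup\{\hgt(\beta_j)\}\qquad(1\le j\le k).
\end{equation}
The even subsets for $X_j$ are the even subsets for $X$ that omit $\beta_j$.

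If $\varepsilon(X)>0$, we may assume that $\beta_k$ belongs to an even subset. Then $\varepsilon(X_k)=\varepsilon(X)-1$, and the formula follows from \eqref{eq:ind} and Lemma~\ref{lem:even}.

If $\varepsilon(X)=0$, put $d:=\ell-k$. By induction, the left side of \eqref{eq:ind} is $\{m_1,\ldots,m_{d+1}\}$ for every $j$. So all $\beta_j$ have the same height $r$. By Lemma~\ref{lem:odd}, $r=m_{d+1}$, and $\exp(\A^X)=\{m_1,\ldots,m_d\}$ with all of these smaller than $r$.

Thus $D(\A^X)$ is generated in degrees less than $m_{d+1}$. Since $\varphi_1^X,\ldots,\varphi_\ell^X$ generate it, so do $\varphi_1^X,\ldots,\varphi_d^X$. They are therefore a basis.
\end{proof}

\begin{remark}\label{rem:nsl}
If $\Phi$ is not simply-laced, one always deletes the $k$ largest exponents. Indeed, the restrictions of a Weyl arrangement of type $B$ are again of type $B$. For $F_4$ and $G_2$ one has $k\le2$, which is covered by \cite{OST86,ATT19}. We also note that the surjectivity behind Theorem~\ref{thm:A1k}(i) is closely related to Broer's normality theorem \cite{Br94} for the Richardson orbits attached to orthogonal short simple roots.
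\end{remark}

\section{Proof of Theorem \ref{thm:IF}}\label{sec:IF}

We use induction on $\dim X$, for all choices of $\Delta_X$ and $q$ at once. If $\dim X=0$, the arrangement is empty. Otherwise write $q=\rho_X+z$, and for $t>0$ put
$$
q_t:=\rho_X+tz,\qquad\B_t:=\A^X(q_t).
$$
A small change of $z$ in $X$ does not alter $\B_1$. So we may assume the following, for all $\gamma,\gamma'\in\Phi\setminus\Phi_X$:
\begin{enumerate}[(a)]
\item $\gamma(z)\ne0$;
\item if $\gamma(q_t)$ and $\gamma'(q_t)$ both lie in $\{0,\pm1\}$ for some $t>0$, then $H_\gamma\cap X=H_{\gamma'}\cap X$.
\end{enumerate}
Indeed, given (a), a failure of (b) forces $a'\gamma(z)=a\gamma'(z)$, where $a,a'$ lie in a fixed finite set of non-zero numbers and $\gamma|_X,\gamma'|_X$ are independent. Thus $z$ need only avoid finitely many hyperplanes of $X$.

\begin{lemma}\label{lem:monotone}
If $0<s<t$, then $\B_t\subseteq\B_s$.
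\end{lemma}
\begin{proof}
Let $\gamma\notin\Phi_X$ satisfy $|\gamma(q_t)|<1$. Changing its sign if necessary, assume $\gamma(z)>0$. Then $\gamma(q_s)<1$. As long as $\gamma(q_s)\le-1$, we have $\gamma(\rho_X)<0$, and Lemma~\ref{lem:step}(i) lets us raise $\gamma(q_s)$ by $1$ without changing $\gamma|_X$. We end with a root satisfying $|\gamma(q_s)|<1$.
\end{proof}

By (a), $\B_t$ is empty for large $t$. So each $Z\in\B_1$ has a threshold $t_Z>1$ such that $Z\in\B_t$ if and only if $t<t_Z$. By continuity, there is a root $\alpha$ with $H_\alpha\cap X=Z$ and $\alpha(q_{t_Z})=1$. By (b), the thresholds are distinct. Hence $\B_1$ is built from the empty arrangement by adding the hyperplanes $Z$ one at a time, in order of decreasing $t_Z$. It is enough to prove that each addition is of the required kind.

\begin{lemma}\label{lem:wall}
Let $\B':=\B_{t_Z}$ and $\B:=\B'\cup\{Z\}$. Then $\B^Z$ is inductively free, $\B'$ is free, and $\exp(\B^Z)\subseteq\exp(\B')$.
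\end{lemma}
\begin{proof}
Put $w:=q_{t_Z}$. Every $\gamma\in\Phi_Z$ satisfies $|\gamma(w)|\ge1$. For $\gamma\in\Phi_X$ this holds because $\gamma(w)$ is a non-zero integer, and for $\gamma\in\Phi_Z\setminus\Phi_X$ because $Z\notin\B'$. Every $\gamma\notin\Phi_Z$ satisfies $\gamma(w)\notin\{0,\pm1\}$, by (b). In particular, $w$ defines positive systems of $\Phi$ and of $\Phi_Z$.

A root of $\Phi_Z$ taking the value $1$ at $w$ cannot be a sum of two positive roots of $\Phi_Z$. So $\Delta_Z:=\Delta_X\cup\{\alpha\}$ consists of simple roots of $\Phi_Z$, and by counting it is the whole base. Thus $w\in\rho_Z+Z$, and the pair $(Z,w)$ satisfies the hypothesis of Theorem~\ref{thm:IF}.

Let $I:=I(w)$ be the ideal \eqref{eq:Iq}. Then $I\cap\Phi_Z=\Delta_Z$, and these roots are maximal in $I$. We obtain
$$
\B=\A(I)^X,\qquad\B'=\A(I\setminus\{\alpha\})^X,\qquad\B^Z=\A(I)^Z=\A^Z(w).
$$
So $\B^Z$ is inductively free, by the induction on dimension.

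The multiset $\DP(I\setminus\{\alpha\})$ is obtained from $\DP(I)$ by lowering one entry $\hgt(\alpha)$ by $1$. Apply Theorem~\ref{thm:ideal} to $(I\setminus\{\alpha\},\Delta_X)$ and to $(I,\Delta_Z)$. It shows that $\B'$ is free with
$$
\exp(\B')=\exp(\B^Z)\cup\{\hgt(\alpha)-1\}.\qedhere
$$
\end{proof}

By Lemma~\ref{lem:wall}, each addition preserves inductive freeness. Hence $\A^X(q)=\B_1$ is inductively free.

If $q$ is adapted to $X$, then $\A^X(q)=\A^X$ by Proposition~\ref{prop:key}. If $X=V$, then $\A^V(q)=\A(I(q))$, and every ideal arrangement has this form by Shi's theorem. This completes the proof of Theorem~\ref{thm:IF}.\qed

\end{document}
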